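\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\phiF}{\phi_{_F}}
\newcommand{\Step}[2]{\medskip\noindent{\sc Step #1} ({\em #2}).}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf A short proof of Zador's Theorem\\ for Bregman divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Boutoille and Pag\`es on the sharp rate of $L^r$-optimal quantization for a Bregman divergence. The upper bound comes from a randomly shifted periodic quantizer and the lower bound from the differentiation of two weak limits. No firewall lemma is needed, and singular distributions require no separate treatment. The proof does not use the classical Zador Theorem, which it recovers for the Euclidean norm, and it allows the Hessian to be degenerate.
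\end{abstract}

\section{Introduction}

A clustering procedure summarizes a data set by $n$ representatives, and one wants to know how fast the resulting loss decreases as $n$ grows. The answer depends on how similarity is measured. Banerjee et al.~\cite{Banerjee} extended the $k$-means algorithm to Bregman divergences
\[
\phiF(\xi,a)=F(\xi)-F(a)-\langle\nabla F(a)\,|\,\xi-a\rangle ,\qquad F\mbox{ convex},
\]
a family which contains the Mahalanobis, Kullback--Leibler and Itakura--Saito losses.

For powers of a norm on $\R^d$, the sharp rate is given by Zador's Theorem~\cite{Zador,BW}, whose complete proof is due to Graf and Luschgy~\cite[Theorem~6.2]{GL}. For locally quadratic losses a determinant enters the limiting constant; see the high-resolution analysis of Li, Chaddha and Gray~\cite{LCG} and, for Bregman divergences, that of Liu and Belkin~\cite{LB}. Boutoille and Pag\`es~\cite[Theorem~4.1]{BP} recently proved the Bregman formula rigorously, for all $r>0$ and for distributions which may have a singular part and an unbounded support. Our purpose is to prove their theorem more simply.

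The proof in~\cite{BP} follows the scheme of~\cite{GL}. It deals in turn with piecewise uniform distributions, compactly supported densities, singular parts and unbounded supports, and it calls on the classical Zador Theorem and on Pierce's Lemma~\cite{Pierce}. Its hardest ingredient is a {\em firewall lemma}, which provides a finite set of points screening the inner part of a cube from the codewords outside the cube. The proofs on Riemannian manifolds~\cite{Gruber,Kloeckner,Iacobelli} rely on a similar localization, and Ayd{\i}n~\cite{Aydin} has abstracted its steps to metric spaces. In those works the loss is a function of a distance.

We replace this scheme by three short arguments.
\begin{itemize}
\item One explicit grid of about $\ve n$ points, the {\em safety net}, bounds the normalized error at every point. This controls the tails. Since $\phiF(\xi,\cdot)$ is non-decreasing along the rays issued from $\xi$, it also makes distant codewords irrelevant, so that no firewall has to be built.
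\item When a periodic quantizer is shifted at random, the mean error is the same at all points. The upper bound on a cube thus depends only on the mass of the cube, however this mass is spread.
\item For the lower bound, we take weak limits of the normalized error and of the empirical measure of the codewords, and then differentiate at a point. There, the required inequality is the definition of the Zador constant.
\end{itemize}
The distribution itself is never replaced by an approximation, and the only outside results used are textbook facts of real analysis.

Each of these devices has a history. The random shift is the dithering of information theory, see Ziv~\cite{Ziv}. The net is built with a scalar compander in the sense of Bennett~\cite{Bennett} and is a pointwise form of Pierce's Lemma; adding $\ve n$ grid points to a quantizer is already done in~\cite{GL,BP}. For norms, lower bounds in terms of the limiting density of codewords appear in Bouchitt\'e, Jimenez and Rajesh~\cite{BJR} and in Dereich and Vormoor~\cite[Section~4]{DV}. These are the closest antecedents of our lower bound, although~\cite{DV} still uses a firewall and a piecewise uniform approximation. Differentiating weak limits is the blow-up method of the calculus of variations~\cite{FM}.

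Section~\ref{sec:def} fixes the notation. The theorem is stated in Section~\ref{sec:thm} and proved in Section~\ref{sec:proof}. Section~\ref{sec:variants}, which is not needed for the theorem, draws two further consequences from the proof.

\section{Definitions and background}\label{sec:def}

\subsection{Quantization with respect to a Bregman divergence}

Throughout, $r>0$, $U\subset\R^d$ is a nonempty open convex set, $F:U\to\R$ is convex and $C^2$, and $P$ is a Borel probability measure on $\R^d$ with $P(U)=1$. We write $h$ for the density of the absolutely continuous part of $P$ with respect to the Lebesgue measure $\lambda_d$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the cardinality of a set. Symmetric matrices are ordered as quadratic forms.

\begin{definition}[Quantization error]
A {\em quantizer} is a nonempty finite set $\Gamma\subset U$. Its pointwise error, and the optimal mean error at level $n\ge1$, are
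\[
\Phi_\Gamma(\xi)=\min_{a\in\Gamma}\phiF(\xi,a)^{\frac r2}
\qquad\mbox{and}\qquad
e_{r,n}(P,\phiF)=\inf_{|\Gamma|\le n}\Big(\int_U\Phi_\Gamma\,\dd P\Big)^{\frac1r}\in[0,+\infty].
\]
\end{definition}

The Zador constant $Q_r([0,1]^d)$ is the infimum over $n$ of $n^{r/d}$ times the $r$-th power of the optimal Euclidean error at level $n$ of the uniform distribution on $[0,1]^d$. In other words,
\begin{equation}\label{eq:Q}
Q_r([0,1]^d)=\inf_\alpha q(\alpha),\qquad q(\alpha)=|\alpha|^{\frac rd}\int_{[0,1]^d}\dist(y,\alpha)^r\,\dd y,
\end{equation}
where $\alpha$ ranges over the nonempty finite subsets of $\R^d$. We use nothing about this constant beyond~\eqref{eq:Q}.

\subsection{Differentiation of measures}

We need Lebesgue's differentiation theorem in the following form~\cite[Theorem~3.22]{Folland}. Let $\mu$ be a finite Borel measure on $\R^d$ and let $\mu'$ be the density of its absolutely continuous part. Then $\lambda_d$-almost every $x$ has the property that
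\begin{equation}\label{eq:Leb}
\lim_{t\to0}\frac{\mu(E_t)}{\lambda_d(E_t)}=\mu'(x)<+\infty
\end{equation}
for every family of Borel sets $E_t\ni x$ with $\operatorname{diam}E_t=O(t)$ and $\inf_t t^{-d}\lambda_d(E_t)>0$. The exceptional set does not depend on the family.

\section{Asymptotics of the quantization error: the Zador like theorem}\label{sec:thm}

Set
\[
p=\frac d{d+r},\qquad S=\tfrac12\nabla^2F,\qquad J=(\det S)^{\frac r{2d}},\qquad \|g\|_p=\Big(\int_U|g|^p\,\dd\lambda_d\Big)^{\frac1p},
\]
and note that $pr/d=1-p$. The limiting constant is
\[
Q_r(\phiF,P)=Q_r([0,1]^d)\,\|Jh\|_p
=2^{-\frac r2}\,Q_r([0,1]^d)\,\big\|\det(\nabla^2F)^{\frac r{2d}}\,h\big\|_{\frac d{d+r}} .
\]

\begin{theorem}[Boutoille \& Pag\`es~\cite{BP}, when $\nabla^2F$ is positive definite]\label{thm:main}
\leavevmode

\smallskip\noindent
$(a)$ {\em Sharp rate.} Assume that $\int|\xi|^{r(1+\delta)}P(\dd\xi)<+\infty$ for some $\delta>0$, and that $\nabla^2F$ is bounded on a convex Borel set $V\subset U$ with $P(V)=1$. Then
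\[
\lim_{n\to+\infty}n^{\frac1d}\,e_{r,n}(P,\phiF)=Q_r(\phiF,P)^{\frac1r}.
\]
$(b)$ {\em Universal lower bound.} Without these two assumptions, one still has
\[
\liminf_{n\to+\infty}n^{\frac1d}\,e_{r,n}(P,\phiF)\ge Q_r(\phiF,P)^{\frac1r}\in[0,+\infty].
\]
\end{theorem}

\noindent{\bf Remarks.} $\bullet$ This statement contains~\cite[Theorem~4.1]{BP}. The moment assumption there, namely $\int(|\xi|^{2(1+\delta)}\vee|F(\xi)|)^{r/2}P(\dd\xi)<+\infty$, implies ours. It comes with one of two conditions. The first is that the support of $P$ is a compact subset of $U$; we then take for $V$ its convex hull, which is also a compact subset of $U$. The second is that, for some $\eta\ge0$, the support of $P$ in $U$ lies in $U_\eta=\{x\in U:\dist(x,U^c)>\eta\}$ and $\nabla^2F$ is bounded on $U_\eta$; we then take for $V$ the convex set $U_\eta$.

\smallskip\noindent
$\bullet$ We do not assume $\nabla^2F$ to be invertible. For degenerate Hessians, \cite[Corollary~5.1]{BP} gives the upper bound only.

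\smallskip\noindent
$\bullet$ The choice $U=\R^d$, $F=|\cdot|^2$ gives the classical theorem for the Euclidean norm.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two elementary lemmas}

\begin{lemma}[Comparison with a quadratic form]\label{lem:comp}
Let $A$ be a symmetric positive definite matrix, let $\xi,a\in U$ and let $\eta>0$.

\noindent$(a)$ If $S\le A^2$ on the segment $[\xi,a]$, then $\phiF(\xi,a)\le|A(\xi-a)|^2$.

\noindent$(b)$ If $S\ge A^2$ on $\{y\in U:|A(y-\xi)|\le\eta\}$, then $\phiF(\xi,a)\ge\big(|A(\xi-a)|\wedge\eta\big)^2$.
\end{lemma}

\noindent{\em Proof.} We may assume that $v=a-\xi\neq0$. Differentiating $s\mapsto\phiF(\xi,\xi+sv)$ gives
\[
\phiF(\xi,a)=\int_0^1 2s\,\langle S(\xi+sv)v\,|\,v\rangle\,\dd s,
\]
whence $(a)$. The integrand is nonnegative, and $(b)$ follows by keeping only the values $s\le 1\wedge(\eta/|Av|)$. \hfill$\Box$

\begin{lemma}[Safety net]\label{lem:net}
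Let $\delta>0$ and let $V\subset U$ be a nonempty convex set on which $S$ is bounded. There exist a constant $c$ and quantizers $G_m$, $m\ge1$, such that, with $W(\xi)=c\,(2+|\xi|)^{r(1+\delta)}$,
\begin{equation}\label{eq:net}
|G_m|\le m^d\qquad\mbox{and}\qquad \Phi_{G_m}\le m^{-r}\,W\quad\mbox{on }V.
\end{equation}
\end{lemma}

\noindent{\em Proof.} The function $\psi(s)=\int_0^s(1+|v|)^{-1-\delta}\dd v$ maps $\R$ onto $(-\frac1\delta,\frac1\delta)$. Cut this range into $m$ intervals of equal length. The products of their preimages partition $\R^d$ into $m^d$ boxes. In each box $B$ which meets $V$, choose $a_B\in B\cap V$ with $|a_B|\le1+\inf_{B\cap V}|\cdot|$, and let $G_m$ be the set of these points.

If $\xi\in B\cap V$, then $|a_B|\le1+|\xi|$, so $\psi'\ge(2+|\xi|)^{-1-\delta}$ between corresponding coordinates of $\xi$ and $a_B$. Hence
\[
|\xi-a_B|\le\frac{2\sqrt d}{\delta m}\,(2+|\xi|)^{1+\delta}.
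\]
As $[\xi,a_B]\subset V$, we conclude by Lemma~\ref{lem:comp}$(a)$ with $A$ a fixed multiple of $I_d$. \hfill$\Box$

\medskip
In both halves of the proof we fix $\ve>0$ and use $G_m$ with $m=\lceil(\ve n)^{1/d}\rceil$. Then, as $n\to+\infty$,
\begin{equation}\label{eq:netn}
|G_m|\le(\ve+o(1))\,n\qquad\mbox{and}\qquad n^{\frac rd}\,\Phi_{G_m}\le\ve^{-\frac rd}\,W\quad\mbox{on }V.
\end{equation}

\subsection{The upper bound}

Under the assumptions of claim~$(a)$, Lemma~\ref{lem:net} applies to $V$, and $W\in L^1(P)$. Fix $\ve>0$, a nonempty finite set $\alpha\subset\R^d$ and a compact set $K\subset U$ with $P(K)>0$.

\Step{1}{Freezing the Hessian} For $\ell>0$, consider the finitely many cubes $C=\ell(z+[0,1)^d)$, $z\in\Z^d$, which meet $K$ and have $P(C)>0$. Let $x_C$ be the center of $C$ and $C^+$ the $\ell$-neighbourhood of $C$. For small $\ell$, all the convex sets $C^+$ lie in a fixed compact set $K'\subset U$. Since $S$ is uniformly continuous on $K'$, there are numbers $\omega_\ell>0$, tending to $0$ with $\ell$, such that
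\[
S\le A_C^2\ \mbox{ on }C^+,\qquad\mbox{where}\quad A_C=\big(S(x_C)+\omega_\ell I_d\big)^{1/2}.
\]
Set
\[
g_C=(\det A_C)^{\frac rd}\,\frac{P(C)}{\lambda_d(C)},\qquad g_\ell=\sum_C g_C\mathbf 1_C .
\]
By~\eqref{eq:Leb}, and because $K$ is closed, $g_\ell\to Jh\mathbf 1_K$ almost everywhere as $\ell\to0$. The $g_\ell$ vanish outside $K'$ and have bounded integrals. So the $g_\ell^p$ are bounded in $L^{1/p}(K')$, where $1/p>1$, and are therefore uniformly integrable. Consequently
\begin{equation}\label{eq:gl}
\lim_{\ell\to0}\|g_\ell\|_p=\|Jh\mathbf 1_K\|_p\le\|Jh\|_p .
\end{equation}

\Step{2}{A randomly shifted pattern} Fix a small $\ell$ and set $\rho_C=g_C^p/\|g_\ell\|_p^p$, so that $\sum_C\rho_C\lambda_d(C)=1$. We place codewords on $C$ with density $n\rho_C$. Write $A=A_C$ and define $t>0$ by
\[
t^d=\frac{|\alpha|\det A}{n\rho_C}.
\]
For $u\in[0,1)^d$, the cells $tA^{-1}(u+z+[0,1)^d)$, $z\in\Z^d$, tile $\R^d$, and each has volume $|\alpha|/(n\rho_C)$. Let $\Gamma_C(u)$ be the union of the sets $tA^{-1}(u+z+\alpha)$ over those $z$ whose cell meets $C$. These cells and these points lie within distance $O(n^{-1/d})$ of $C$. Hence, for large $n$ and uniformly in $u$,
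\[
\Gamma_C(u)\subset C^+\qquad\mbox{and}\qquad|\Gamma_C(u)|\le n\rho_C\big(\lambda_d(C)+o(1)\big).
\]
Let $\{\cdot\}$ denote the coordinatewise fractional part. Lemma~\ref{lem:comp}$(a)$, applied to the codewords attached to the cell of $\xi$, gives
\[
\forall\,\xi\in C,\qquad\Phi_{\Gamma_C(u)}(\xi)\le t^r\dist\big(\{t^{-1}A\xi-u\},\alpha\big)^r .
\]
If $u$ is uniform on $[0,1)^d$, then so is $\{t^{-1}A\xi-u\}$, {\em for every} $\xi$. By Fubini's Theorem, some shift $u_C$ thus satisfies
\[
\int_C\Phi_{\Gamma_C(u_C)}\,\dd P\le t^r\,P(C)\int_{[0,1]^d}\dist(y,\alpha)^r\dd y=n^{-\frac rd}\,q(\alpha)\,\rho_C^{-\frac rd}g_C\,\lambda_d(C).
\]
Now $g_C=\|g_\ell\|_p\,\rho_C^{1+r/d}$. Summing over $C$, we find that $\Gamma_n=\bigcup_C\Gamma_C(u_C)$ satisfies
\begin{equation}\label{eq:onK}
|\Gamma_n|\le(1+o(1))\,n\qquad\mbox{and}\qquad n^{\frac rd}\int_K\Phi_{\Gamma_n}\,\dd P\le q(\alpha)\,\|g_\ell\|_p .
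\end{equation}

\Step{3}{Adding the net} Given a large integer $N$, take $n=\lfloor N/(1+2\ve)\rfloor$, so that $|\Gamma_n\cup G_m|\le N$. Using~\eqref{eq:onK} on $K$ and~\eqref{eq:netn} on $V\setminus K$, we get
\[
\limsup_{N\to+\infty}N^{\frac rd}e_{r,N}(P,\phiF)^r\le(1+2\ve)^{\frac rd}\Big(q(\alpha)\,\|g_\ell\|_p+\ve^{-\frac rd}\int_{U\setminus K}W\,\dd P\Big).
\]
Let $\ell\to0$ and use~\eqref{eq:gl}. Then let $K\uparrow U$, then $\ve\to0$, and take the infimum over $\alpha$. This yields
\begin{equation}\label{eq:upper}
\limsup_{N\to+\infty}N^{\frac rd}e_{r,N}(P,\phiF)^r\le Q_r(\phiF,P).
\end{equation}

\subsection{The lower bound}

Here $P$ is any distribution with $P(U)=1$. Let $L=\liminf_n n^{r/d}e_{r,n}(P,\phiF)^r$, which we may assume to be finite. Fix $\ve>0$ and a compact convex set $K\subset U$ with nonempty interior $\mathring K$.

\Step{4}{Two weak limits} Along a subsequence of levels $n$, choose quantizers $\Gamma$ of size at most $n$ for which $n^{r/d}\int\Phi_\Gamma\,\dd P\to L$. Add to them the net $G_m$ given by Lemma~\ref{lem:net} for $V=K$ and $\delta=1$; this can only decrease the error. Call the resulting quantizers $\Gamma_n$ and set
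\[
f_n=n^{\frac rd}\,\Phi_{\Gamma_n}\mathbf 1_K,\qquad\nu_n=\frac1n\sum_{a\in\Gamma_n\cap K}\delta_a .
\]
By~\eqref{eq:netn}, the $f_n$ are bounded by a constant $M$, and $\limsup_n\nu_n(K)\le1+\ve$. After a further extraction, $f_n\to f\ge0$ weakly-$*$ in $L^\infty(\lambda_d)$ and $\nu_n\to\nu$ weakly as measures on $K$. Let $\rho$ be the density of the absolutely continuous part of $\nu$. As $h\in L^1(\lambda_d)$ and $h\cdot\lambda_d\le P$,
\begin{equation}\label{eq:budget}
\int fh\,\dd\lambda_d\le L\qquad\mbox{and}\qquad\int\rho\,\dd\lambda_d\le1+\ve .
\end{equation}

\Step{5}{Differentiation} We claim that
\begin{equation}\label{eq:local}
f\,\rho^{\frac rd}\ge Q_r([0,1]^d)\,J\qquad\lambda_d\mbox{-a.e.\ on }\mathring K .
\end{equation}
Let $x\in\mathring K$ be a point at which~\eqref{eq:Leb} holds for both $f\cdot\lambda_d$ and $\nu$. If $J(x)=0$ there is nothing to prove. Otherwise, let $\theta\in(0,1)$ and $A=\theta S(x)^{1/2}$. The matrix $S(x)-A^2$ is positive definite, so $S\ge A^2$ on a neighbourhood $O\subset K$ of $x$. For small $t,\eta>0$,
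\[
R_t:=x+A^{-1}[0,t]^d\ \subset\ R_{t,\eta}:=x+A^{-1}[-\eta,t+\eta]^d\ \subset\ O .
\]
Take $n$ so large that $Mn^{-r/d}<\eta^r$. Let $\xi\in R_t$, and let $a\in\Gamma_n$ attain the minimum in $\Phi_{\Gamma_n}(\xi)$. The ellipsoid $\{y:|A(y-\xi)|\le\eta\}$ lies in $R_{t,\eta}$, so Lemma~\ref{lem:comp}$(b)$ gives
\[
\big(|A(\xi-a)|\wedge\eta\big)^r\le\Phi_{\Gamma_n}(\xi)<\eta^r .
\]
Therefore
\begin{equation}\label{eq:near}
a\in R_{t,\eta}\qquad\mbox{and}\qquad\Phi_{\Gamma_n}(\xi)\ge|A(\xi-a)|^r .
\end{equation}
The affine map $\xi\mapsto t^{-1}A(\xi-x)$ sends $R_t$ onto $[0,1]^d$, and $\Gamma_n\cap R_{t,\eta}$ onto a nonempty set $\alpha_n$ of $n\,\nu_n(R_{t,\eta})$ points. Integrating~\eqref{eq:near} and using the definition~\eqref{eq:Q}, we obtain
\[
\nu_n(R_{t,\eta})^{\frac rd}\;\frac1{\lambda_d(R_t)}\int_{R_t}f_n\,\dd\lambda_d\ \ge\ t^r q(\alpha_n)\ \ge\ t^r\,Q_r([0,1]^d).
\]
As $R_{t,\eta}$ is closed, $\limsup_n\nu_n(R_{t,\eta})\le\nu(R_{t,\eta})$. Let $n\to+\infty$ and then $\eta\downarrow0$, so that $R_{t,\eta}\downarrow R_t$. Since $t^r=\theta^rJ(x)\,\lambda_d(R_t)^{r/d}$, the result reads
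\[
\Big(\frac{\nu(R_t)}{\lambda_d(R_t)}\Big)^{\frac rd}\,\frac1{\lambda_d(R_t)}\int_{R_t}f\,\dd\lambda_d\ \ge\ \theta^r\,Q_r([0,1]^d)\,J(x).
\]
Letting $t\to0$ and then $\theta\to1$ proves~\eqref{eq:local}.

\Step{6}{Conclusion} By~\eqref{eq:local}, H\"older's inequality and~\eqref{eq:budget},
\[
Q_r([0,1]^d)^p\int_{\mathring K}(Jh)^p\,\dd\lambda_d\le\int(fh)^p\rho^{1-p}\,\dd\lambda_d\le L^p\,(1+\ve)^{1-p}.
\]
Let $\ve\to0$, and let $K$ run through the compact convex sets $\{x\in U:|x|\le j,\ \dist(x,U^c)\ge1/j\}$, whose interiors increase to $U$. Monotone convergence gives $Q_r(\phiF,P)\le L$. This is claim~$(b)$ and, together with~\eqref{eq:upper}, it proves claim~$(a)$. \hfill$\Box$

\section{Unbounded Hessians and matrix-valued fields}\label{sec:variants}

\subsection{Two divergences with a singularity at the boundary}

The assumptions of Theorem~\ref{thm:main}$(a)$ served only to obtain~\eqref{eq:net} with $P(V)=1$ and $W\in L^1(P)$. Any other such net gives the sharp rate as well. The cases $F(x)=x\log x$ and $F(x)=-\log x$, with $0$ in the support of $P$, are left open in~\cite{BP}. For bounded supports they can be handled as follows.

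\begin{corollary}
Let $U=(0,+\infty)^d$ and assume that $P((0,b]^d)=1$ for some $b>0$. The conclusion of Theorem~\ref{thm:main}$(a)$ holds

\noindent$(a)$ for $F(x)=\sum_ix_i\log x_i$ (Kullback--Leibler), with no further assumption;

\noindent$(b)$ for $F(x)=-\sum_i\log x_i$ (Itakura--Saito), if $\sum_i\int|\log\xi_i|^{r(1+\delta)}P(\dd\xi)<+\infty$ for some $\delta>0$.
\end{corollary}

\noindent{\em Proof.} Both divergences are sums over the coordinates. We take for $G_m$ the $d$-th Cartesian power of an $m$-point grid, and round each coordinate $s\in(0,b]$ up to the nearest grid point $a\ge s$.

$(a)$ With the grid $\{b(j/m)^2:1\le j\le m\}$,
\[
s\log\frac sa-s+a\le\frac{(a-s)^2}a\le4\big(\sqrt a-\sqrt s\big)^2\le\frac{4b}{m^2},
\]
so~\eqref{eq:net} holds on $(0,b]^d$ with a constant $W$.

$(b)$ Use the grid $\{b\exp(-\psi^{-1}(\frac j{\delta m})):0\le j<m\}$, with $\psi$ as in Lemma~\ref{lem:net}. Then $v=\log(a/s)$ satisfies $0\le v\le(1+\log(b/s))^{1+\delta}/(\delta m)$, and the one-dimensional divergence is $v+e^{-v}-1\le v^2/2$. So~\eqref{eq:net} holds on $(0,b]^d$ with $W(\xi)=c\sum_i(1+\log(b/\xi_i))^{r(1+\delta)}$ for some constant $c$. \hfill$\Box$

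\subsection{Fields of positive definite matrices}

Let now $S$ be any continuous field of symmetric positive definite matrices on $U$ and, following~\cite[Section~6]{BP}, consider the loss $H(\xi,a)=\langle S(a)(\xi-a)\,|\,\xi-a\rangle$.

\begin{corollary}
If $S\ge\kappa I_d$ on $U$ for some $\kappa>0$, then Theorem~\ref{thm:main} holds with $H$ in place of $\phiF$ and $2S$ in place of $\nabla^2F$.
\end{corollary}

\noindent{\em Proof.} Lemma~\ref{lem:comp}$(a)$ is obvious for $H$, and Lemma~\ref{lem:comp}$(b)$ was used only to derive~\eqref{eq:near}. In Step~5 we now have $\kappa^{r/2}|\xi-a|^r\le Mn^{-r/d}$. Hence $a\in R_{t,\eta}\subset O$ for large $n$, uniformly in $\xi\in R_t$. Then $S(a)\ge A^2$, and~\eqref{eq:near} follows. \hfill$\Box$

\medskip\noindent{\bf Remark.} No uniform lower bound on $S$ is assumed in~\cite[Theorem~6.1]{BP}, but some condition on distant codewords is necessary for this loss. Take $U=\R$, $S(a)=e^a$ and $P$ uniform on $[0,1]$. A single codeword $a\to-\infty$ makes the error tend to $0$, so the optimal error vanishes at every level. For Bregman divergences, Lemma~\ref{lem:comp}$(b)$ rules this out.

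\begin{thebibliography}{99}
\small

\bibitem{Aydin} A.~D. Ayd{\i}n. Asymptotics of the quantization problem on metric measure spaces. arXiv:2503.18779, 2025.

\bibitem{Banerjee} A.~Banerjee, S.~Merugu, I.~S. Dhillon and J.~Ghosh. Clustering with Bregman divergences. {\em J. Mach. Learn. Res.}, 6:1705--1749, 2005.

\bibitem{Bennett} W.~R. Bennett. Spectra of quantized signals. {\em Bell System Tech. J.}, 27:446--472, 1948.

\bibitem{BJR} G.~Bouchitt\'e, C.~Jimenez and M.~Rajesh. Asymptotique d'un probl\`eme de positionnement optimal. {\em C. R. Math. Acad. Sci. Paris}, 335(10):853--858, 2002.

\bibitem{BP} G.~Boutoille and G.~Pag\`es. Zador Theorem for optimal quantization with respect to Bregman divergences. arXiv:2604.02354, 2026.

\bibitem{BW} J.~A. Bucklew and G.~L. Wise. Multidimensional asymptotic quantization theory with $r$th power distortion measures. {\em IEEE Trans. Inform. Theory}, 28(2):239--247, 1982.

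\bibitem{DV} S.~Dereich and C.~Vormoor. The high resolution vector quantization problem with Orlicz norm distortion. arXiv:1010.4248, 2010.

\bibitem{Folland} G.~B. Folland. {\em Real Analysis: Modern Techniques and Their Applications}. Second edition, Wiley, 1999.

\bibitem{FM} I.~Fonseca and S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. {\em SIAM J. Math. Anal.}, 23:1081--1098, 1992.

\bibitem{GL} S.~Graf and H.~Luschgy. {\em Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{Gruber} P.~M. Gruber. Optimum quantization and its applications. {\em Adv. Math.}, 186:456--497, 2004.

\bibitem{Iacobelli} M.~Iacobelli. Asymptotic quantization for probability measures on Riemannian manifolds. {\em ESAIM Control Optim. Calc. Var.}, 22:770--785, 2016.

\bibitem{Kloeckner} B.~Kloeckner. Approximation by finitely supported measures. {\em ESAIM Control Optim. Calc. Var.}, 18:343--359, 2012.

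\bibitem{LCG} J.~Li, N.~Chaddha and R.~M. Gray. Asymptotic performance of vector quantizers with a perceptual distortion measure. {\em IEEE Trans. Inform. Theory}, 45(4):1082--1091, 1999.

\bibitem{LB} C.~Liu and M.~Belkin. Clustering with Bregman divergences: an asymptotic analysis. In {\em Advances in Neural Information Processing Systems 29}, pages 2351--2359, 2016.

\bibitem{Pierce} J.~N. Pierce. Asymptotic quantizing error for unbounded random variables. {\em IEEE Trans. Inform. Theory}, 16:81--83, 1970.

\bibitem{Zador} P.~L. Zador. Asymptotic quantization error of continuous signals and the quantization dimension. {\em IEEE Trans. Inform. Theory}, 28(2):139--149, 1982.

\bibitem{Ziv} J.~Ziv. On universal quantization. {\em IEEE Trans. Inform. Theory}, 31(3):344--347, 1985.

\end{thebibliography}
\end{document}
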